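\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Manifold structure from the Lorentzian distance\\ and the equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lorentzian distance of a globally hyperbolic spacetime is known to determine the manifold topology, provided the manifold is given in advance. Here the manifold itself is obtained from the distance. We consider two properties of an abstract Lorentzian metric space, both enjoyed by every smooth globally hyperbolic spacetime: free fall can be prolonged inside small diamonds, and small freely falling laboratories look alike up to scale (the equivalence principle). We prove that they force the space to be locally Euclidean, of finite dimension. No model space, dimension bound, measure or curvature bound is assumed. The tangent spaces turn out to be Carnot groups with an invariant Lorentz-Finsler structure on the first layer, whose causal cone is homogeneous. They are Minkowski spaces exactly when light propagates isotropically. A four-dimensional example shows that they can otherwise be non-commutative.
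\end{abstract}

\section{Introduction}

General relativity begins with the postulate that events form a manifold. If proper time is the primitive quantity, this postulate should be a theorem.

The Lorentzian metric spaces of Bykov, Minguzzi and Suhr \cite{MS,BMS} are a natural setting for the problem, as their only datum is a two-point function $d$, from which a topology is derived. Bykov and Minguzzi \cite{BM} showed that a future or past distinguishing spacetime is a Lorentzian metric space precisely when it is globally hyperbolic, and that the derived topology is then that of the manifold. This identifies the right topology. It does not tell us why that topology should be locally Euclidean, and in general it is not: Lorentzian metric spaces can be discrete, branching or infinite dimensional.

We look for conditions on $d$ which hold in all smooth globally hyperbolic spacetimes, do not mention $\R^n$, and produce a manifold. The main one is the equivalence principle. It is usually taken to say that a small freely falling laboratory resembles a piece of Minkowski space. We only ask that such laboratories resemble \emph{one another}.

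An \emph{observer} in a Lorentzian metric space $(X,d)$ is a continuous curve $\gamma$, defined on a non-degenerate interval, such that $d(\gamma(s),\gamma(t))=t-s$ for $s\le t$. It is a \emph{line} if the interval is $\R$. Its \emph{laboratory} of radius $r$ is the chronological diamond
\[
L_r(\gamma):=I(\gamma(-r),\gamma(r)).
\]
Two observers $\gamma\colon[-r,r]\to X$ and $\gamma'\colon[-r',r']\to X$ are \emph{$\epsilon$-alike} if there is a relation $R\subset L_r(\gamma)\times L_{r'}(\gamma')$ which projects onto both factors, contains $(\gamma(tr),\gamma'(tr'))$ for $|t|<1$, and satisfies
\[
\big|d(z,w)/r-d(z',w')/r'\big|\le\epsilon\qquad\text{for all }(z,z'),(w,w')\in R .
\]
This is Gromov-Hausdorff closeness \cite{MS} of the normalized laboratories, with the worldlines marked. We consider the following properties of an event $x$.
\begin{itemize}
\item[(P)] \emph{Prolongation.} There is an observer $\gamma_x$, defined near $0$, with $\gamma_x(0)=x$. Moreover, there are $\kappa\in(0,1)$ and a neighborhood $U$ of $x$ such that, for every observer $\gamma\colon[-r,r]\to U$ and all $a\ll c$ in $L_{\kappa r}(\gamma)$, some observer $\sigma\colon[-2s,2s]\to L_r(\gamma)$ has $\sigma(-s)=a$, $\sigma(s)=c$.
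\item[(E)] \emph{Equivalence.} For every $\epsilon>0$ there is a neighborhood of $x$ in which any two observers are $\epsilon$-alike.
\end{itemize}
A \emph{similarity} is a bijection which multiplies $d$ by a positive constant, its \emph{ratio}. A \emph{Carnot group} is a simply connected nilpotent Lie group whose Lie algebra is a direct sum $V_1\oplus V_2\oplus\cdots$ with $V_{i+1}=[V_1,V_i]$. The commutative ones are the vector spaces.

\begin{theorem}\label{main}
Let $(X,d)$ be a Lorentzian metric space which satisfies (P) and (E) at $x$.
\begin{itemize}
\item[(i)] The event $x$ has a neighborhood homeomorphic to $\R^n$, for some finite $n$.
\item[(ii)] Rescaled along observers which shrink to $x$, the space converges (in the sense of Lemma \ref{charts}) to a Lorentzian metric space $T_xX$ with a marked line $\alpha$. The space $T_xX$ is an $n$-dimensional Carnot group with unit $o=\alpha(0)$, and
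\begin{equation}\label{finsler}
d(a,c)=\sup_\sigma\int F(\dot\sigma)\,\dd t .
\end{equation}
Here $\sigma$ runs over the piecewise smooth curves from $a$ to $c$ whose velocity, left-translated to $o$, lies in a closed convex cone $C$, and $\sup\emptyset=0$. The cone spans $V_1$ and contains no line. The function $F\colon C\to[0,\infty)$ is continuous, concave, positively homogeneous, and vanishes exactly on the boundary of $C$ in $V_1$.

The similarities of $T_xX$ act transitively on chronologically related pairs, and the linear maps of $V_1$ preserving $C$ and $F$ act transitively on $\{F=1\}$.
\item[(iii)] $T_xX$ is Minkowski space if and only if it is \emph{isotropic}, that is, the similarities which fix $o$ and preserve $\alpha$ act transitively on $\partial I^+(o)\setminus\{o\}$.
\end{itemize}
Every smooth globally hyperbolic spacetime satisfies (P) and (E) at all events, with isotropic tangent spaces.
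\end{theorem}

Thus finite dimensionality, local coordinates and, under isotropy, the quadratic form of special relativity are all consequences of statements on proper time. Part (i) concerns the topology: we do not claim that $d$ comes from a metric tensor on $X$. Section \ref{iso} shows that (P) cannot be omitted and that non-commutative tangent spaces do occur.

The main difficulty is the absence of a gauge for smallness. A diamond of short duration can be stretched along a light ray, isometries are not equicontinuous, and under repeated magnification a frame may drift by an unbounded boost. We control this drift by using only observers who come from one fixed event in the past of $x$. The key fact is that, at small scales, nearby observers of this family are at rest with respect to each other.

The rest of the Introduction discusses earlier work and the smooth case. In Section \ref{tangent} we build the tangent space and its similarities. Its group structure is found in Section \ref{group}, and a chart on $X$ is constructed in Section \ref{chart}. Section \ref{iso} deals with isotropy and examples.

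We use the following conventions. A \emph{Lorentzian metric space} is a set $X$ with a function $d\colon X\times X\to[0,\infty)$ with the properties below, where $p\ll q$ means $d(p,q)>0$ and $I(p,q)=\{z:p\ll z\ll q\}$:
\begin{itemize}
\item $d(p,z)\ge d(p,q)+d(q,z)$ whenever $p\ll q\ll z$;
\item the two functions $d(p,\cdot)$, $d(\cdot,p)$ together determine $p$;
\item the diamonds $I(p,q)$ cover $X$, and are relatively compact in some topology for which $d$ is continuous.
\end{itemize}
We write $p\le q$ if $d(p,\cdot)\ge d(q,\cdot)$ and $d(\cdot,p)\le d(\cdot,q)$. By \cite{BMS}, see also \cite[Sec.~2]{BM}, the topology is unique, Hausdorff and locally compact, and $\le$ is a closed partial order which contains $\ll$ and along which the reverse triangle inequality holds. In particular, the compact sets $\overline{L_r(\gamma)}$ decrease to $\{\gamma(0)\}$ as $r\to0$, so the laboratories of an observer form a neighborhood basis at $\gamma(0)$. Every statement has a time dual, which we use freely.

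\subsection{Available results}

The reconstruction theorems of Hawking, King and McCarthy \cite{HKM}, Malament \cite{Mal}, Martin and Panangaden \cite{MP}, and Bykov and Minguzzi \cite{BM} start from a manifold. So do the recent results on distance preserving maps in low regularity \cite{Braun} and on embeddings of causal sets \cite{Madsen}. The axiomatics of Ehlers, Pirani and Schild \cite{EPS} postulates that radar coordinates form an atlas.

On the abstract side, the prolongation of timelike segments is an axiom of Busemann \cite{Bus}, and (P) is a scale invariant strengthening of it. Blow-up tangents of Lorentzian spaces were introduced by Mondino and S\"amann \cite{MoSa}, and doubling conditions for diamonds are studied in \cite{CGS}. We know of no previous theorem which derives a manifold from the mutual resemblance of diamonds.

The closest results belong to positive signature, and we borrow from them.
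\begin{itemize}
\item[(a)] Berestovskii \cite{Ber} used the solution of Hilbert's fifth problem to describe homogeneous length spaces. Le Donne \cite{LD1,LD2} characterized Carnot groups as the locally compact, geodesic, homogeneous and self-similar metric spaces, and showed that the tangents of a doubling geodesic space, if unique, are almost everywhere Carnot groups.
\item[(b)] Cheeger and Colding \cite[Appendix 1]{CC}, following Reifenberg, proved that a complete metric space whose small balls are uniformly close to Euclidean ones is a manifold.
\end{itemize}
The results in (a) rely on the compactness of the isotropy groups, which fails here, while (b) presupposes the Euclidean model. In Section \ref{chart} we carry out a Reifenberg construction for an arbitrary Carnot model.

\subsection{Smooth spacetimes}

The last assertion of Theorem \ref{main} needs an argument, because (P) and (E) involve observers of arbitrarily high velocity. We use the scaling of Penrose's plane wave limit \cite{Pen}.

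\begin{proposition}\label{smooth}
A smooth globally hyperbolic spacetime $(M,g)$ satisfies (P) and (E) at every event $x$, and its rescaled laboratories converge to those of Minkowski space.
\end{proposition}

\begin{proof}
We work in a causally convex neighborhood of $x$ contained in a convex normal one. There the observers are the unit timelike geodesics. Let $\gamma\colon[-r,r]\to M$ be one of them. By rotating the spatial part of a fixed orthonormal frame we get a frame $e_\pm=\frac12(e_0\pm e_1)$, $e_i$, $i\ge2$, at $\gamma(0)$, taken from a compact family, such that $r\dot\gamma(0)=\lambda e_++(r^2/\lambda)e_-$ with $\lambda\ge r$. As $\gamma$ shrinks to $x$ we have $\lambda\to0$.

In the corresponding normal coordinates $w$ write $g=g_0+h$, with $g_0$ constant and $h(0)=0$. The Gauss lemma reads $h_{\mu\nu}w^\nu=0$. It shows that $h_{\mu+}$ vanishes on the $w^+$-axis and, after one differentiation, that $h_{++}$ vanishes there to second order. Define $\Theta(\xi)$ by
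\[
w^+=\lambda\xi^+,\qquad w^-=(r^2/\lambda)\xi^-,\qquad w^i=r\xi^i .
\]
In $r^{-2}\Theta^*h$ the component $h_{++}=O(r^2)$ is multiplied by $\lambda^2/r^2$, the components $h_{+i}=O(r)$ by $\lambda/r$, and the remaining ones, which are $O(\lambda)$, by factors at most one. The same bounds hold for the $\xi$-derivatives. Hence $r^{-2}\Theta^*g\to g_0$ in $C^2$ on bounded sets.

Consequently, points of a bounded set are joined by geodesics $C^1$-close to affine segments, and $d(\Theta\xi,\Theta\xi')/r$ converges uniformly to the Minkowski distance. Within a large ball, $\Theta^{-1}(L_r(\gamma))$ converges in the Hausdorff sense to the Minkowski diamond $D$ of radius one. Since $L_r(\gamma)$ is connected, it lies in the image of that ball. This gives (E) and the convergence. Finally, if $a,c\in\frac13\overline D$ then $\frac32c-\frac12a$ and $\frac32a-\frac12c$ belong to $\frac23\overline D$. So (P) holds with $\kappa=1/3$.
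\end{proof}

\section{The tangent space}\label{tangent}

From now on (P) and (E) hold at $x$.

\subsection{Blow-ups}

Let $\gamma$ be an observer near $x$ and let $a\ll c$ lie in $L_{\kappa^mr}(\gamma)$. Applying (P) $m$ times we obtain an observer in $L_r(\gamma)$ of duration $2^md(a,c)$, on which $a$ and $c$ are symmetrically placed. By the reverse triangle inequality, an arc of an observer can be replaced by any observer with the same ends. So each prolongation can be taken to extend the previous one, or a given observer from $a$ to $c$.

Fix a non-principal ultrafilter on $\mathbb N$. Limits in the index $k$, and the words `almost all $k$', refer to it. A \emph{blow-up} is a sequence $\gamma=(\gamma_k,r_k)$ of observers and positive \emph{scales} such that, for every $T$, the arcs $\gamma_k([-Tr_k,Tr_k])$ are defined for almost all $k$ and shrink to $x$. Using the laboratories of $\gamma_x$, we see that any sequence of observers shrinking to $x$ can be prolonged to a blow-up.

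Let $\hat Z(\gamma)$ be the set of sequences $z=(z_k)$ such that, for some $T$, $z_k\in L_{Tr_k}(\gamma_k)$ for almost all $k$. Put
\[
d(z,w):=\lim d(z_k,w_k)/r_k,\qquad \gamma(t):=(\gamma_k(tr_k)).
\]
Let $Z(\gamma)$ be the quotient obtained by identifying sequences with the same distances to and from all elements of $\hat Z(\gamma)$. Repeated prolongation gives the following property.
\begin{itemize}
\item[($*$)] If $a\ll c$ in $\hat Z(\gamma)$, there is a blow-up $\sigma$, with scales $d(a_k,c_k)$, such that $\sigma(-1)=a$, $\sigma(0)=c$ and $\hat Z(\sigma)\subset\hat Z(\gamma)$.
\end{itemize}

\begin{lemma}\label{blow}
$Z(\gamma)$ is a metrizable, $\sigma$-compact Lorentzian metric space. For any two blow-ups there is an isometry $Z(\gamma)\to Z(\gamma')$ which sends $\gamma(t)$ to $\gamma'(t)$ for all $t$.
\end{lemma}

\begin{proof}
For $T\in\mathbb N$ consider the pseudo-metric
\[
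D_{T,k}(z,z')=r_k^{-1}\sup_{w\in L_{Tr_k}(\gamma_k)}\big(|d(w,z)-d(w,z')|+|d(z,w)-d(z',w)|\big).
\]
Any single laboratory is totally bounded for the pseudo-metric of this type which it defines, because it is relatively compact and $d$ is continuous. By (E), for each $\epsilon$ almost all $L_{Tr_k}(\gamma_k)$ can be compared, with error $\epsilon$, to one fixed laboratory. Hence their ultralimit is totally bounded for $\lim D_{T,k}$.

Now put $D=\lim\sum_T2^{-T}\min(1,D_{T,k})$, the sum being over the $T$ for which $D_{T,k}$ is defined. It is a metric on $Z(\gamma)$ for which $d$ is continuous. For each $S$, the set of points represented by sequences in $L_{Sr_k}(\gamma_k)$ is totally bounded. It is also complete, as is every ultralimit of metric spaces \cite[Lemma I.5.53]{BH}. These compact sets exhaust $Z(\gamma)$ and every diamond lies in one of them. The other axioms are clear.

By (E) there are $T_k\to\infty$ such that $\gamma_k$ and $\gamma_k'$, restricted to the radii $T_kr_k$ and $T_kr_k'$, are $T_k^{-2}$-alike for almost all $k$. In the units $r_k$, $r_k'$ the error is $1/T_k$. The limit relation preserves $d$ and relates $\gamma(t)$ to $\gamma'(t)$. It therefore relates the whole of $\hat Z(\gamma)$ to the whole of $\hat Z(\gamma')$, and descends to an isometry.
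\end{proof}

\subsection{Rigidity of diamonds}

Limits of observers might a priori jump along null segments. The next lemma rules this out. Its first step adapts the usual proof that a compact metric space is not isometric to a proper subset of itself.

\begin{lemma}\label{strict}
In $Z(\gamma)$, if $a\ll c\le c'$ and $d(a,c)=d(a,c')$, then $c=c'$.
\end{lemma}

\begin{proof}
Call \emph{chain} a map $\sigma\colon\R\to Z(\gamma)$, not assumed continuous, with $d(\sigma(s),\sigma(t))=t-s$ for $s\le t$. By ($*$) every chronologically related pair lies on a chain.

\emph{Step 1: $d(w,c)=d(w,c')$ for $w\in I(a,c')$.} Let $A=I(a,c)\subset A'=I(a,c')$. For $B=A,A'$ let $D_B$ be the pseudo-metric defined as above by a supremum over $w\in B$. By ($*$) and Lemma \ref{blow} there is a relation between $A$ and $A'$, onto both, which preserves $d$. Thus the largest cardinality of an $\epsilon$-separated set is the same finite number for $(A,D_A)$ and $(A',D_{A'})$. Since $D_{A'}\ge D_A$, a largest such set in $A$ is also one in $A'$. Hence $A$ is $D_{A'}$-dense in $A'$. Using a chain through $w$ and $c'$ we get
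\[
d(w,c')=\sup_{v\in A'}d(w,v)=\sup_{v\in A}d(w,v)\le d(w,c)\le d(w,c').
\]

\emph{Step 2: $d(\cdot,c)=d(\cdot,c')$.} Let $w\ll c'$. Choose $p$ with $p\ll w$, $p\ll a$, and a chain $\sigma$ through $p$ and $c'=\sigma(0)$. An accumulation point $c''$ of $\sigma(-t)$, $t\downarrow0$, satisfies $c''\le c'$ and $d(p,c'')=d(p,c')$. By Step 1 and monotonicity, $d(v,\sigma(-t))\to d(v,c')$ for every $v\in I(p,c')$. With $v=a$ we find $\sigma(-t)\in I(a,c')$ for small $t$, so that $d(\sigma(-t),c)=t>0$ by Step 1. With $v=w$ we then find $d(w,c)\ge\lim_{t\downarrow0}d(w,\sigma(-t))=d(w,c')$.

\emph{Step 3.} Let $q$ lie beyond $c'$ on a chain through $a$ and $c'$. Then
\[
d(a,c)+d(c,q)\le d(a,q)=d(a,c')+d(c',q),
\]
so $d(c,q)=d(c',q)$. The dual of Step 2 gives $d(c,\cdot)=d(c',\cdot)$. Hence $c=c'$.
\end{proof}

Applying the lemma and its dual to one-sided accumulation points, we see that every chain is continuous, that is, a line. In particular $\gamma$ is a line, and $(\gamma_k(t_kr_k))$ represents $\gamma(\lim t_k)$ for bounded $t_k$.

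The set
\[
Q=\{z:\gamma(0)\le z\le\gamma(1),\ d(z,\gamma(1))=0\}
\]
is compact and does not contain $\gamma(0)$. By Lemma \ref{strict} there is $\nu>0$ such that
\begin{equation}\label{gap}
d(\gamma(-1),z)\ge1+\nu\qquad\text{for }z\in Q .
\end{equation}
By Lemma \ref{blow} one value of $\nu$ serves for all blow-ups. We take it so small that the dual statement holds as well.

\begin{lemma}\label{same}
Let $\gamma$, $\sigma$ be blow-ups such that the ratio of their scales has a positive finite limit. If $\sigma(t)\in\hat Z(\gamma)$ for two values of $t$, then $\hat Z(\sigma)=\hat Z(\gamma)$.
\end{lemma}

\begin{proof}
Let $t_0<t_1$ be the two values, and let $\beta=(\beta_k,s_k)$ be given by ($*$) for the pair $\sigma(t_0)\ll\sigma(t_1)$. Let $t>t_1$ and suppose that $\sigma(t)\notin\hat Z(\beta)$. Then, for almost all $k$, the observer $\sigma_k$ leaves $I^-(\beta_k(s_k))$ between the rescaled times $t_1$ and $t$. The first exit points represent a point of the set $Q$ of $Z(\beta)$, and (\ref{gap}) gives $t-t_0\ge(1+\nu)(t_1-t_0)$. Thus $\sigma(t)\in\hat Z(\beta)\subset\hat Z(\gamma)$ for $t_1<t<t_1+\nu(t_1-t_0)$. Iterating, in both time directions, we obtain $\hat Z(\sigma)\subset\hat Z(\gamma)$.

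For large $T$ we have $\sigma(0)\ll\gamma(T)$. The blow-up given by ($*$) for this pair is a continuous curve in $Z(\gamma)$, so it has two points in $I(\sigma(-1),\sigma(1))$. By the first part, with $\sigma$ in the role of $\gamma$, we get $\gamma(T)\in\hat Z(\sigma)$. Dually $\gamma(-T)\in\hat Z(\sigma)$, and the opposite inclusion follows.
\end{proof}

\subsection{Similarities}

Let $Z=T_xX$ be any of the spaces $Z(\gamma)$, let $\alpha$ be its marked line, and put $o=\alpha(0)$, $L_t=L_t(\alpha)$. The sets $L_t$ exhaust $Z$ and form a neighborhood basis at $o$. Let $G$ be the group of similarities of $Z$, with the compact-open topology, and let $I=\{d>0\}\subset Z\times Z$.

\begin{proposition}\label{sim}
For all $\lambda>0$, $s\in\R$, there is $\theta\in G$ with $\theta\alpha(t)=\alpha(\lambda t+s)$. The map
\[
G\to I,\qquad \theta\mapsto(\theta\alpha(-1),\theta o)
\]
is surjective and proper, and $G$ is a locally compact, second countable group.
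\end{proposition}

\begin{proof}
The first statement is Lemma \ref{blow} for a blow-up and its affine reparametrization. Surjectivity follows from ($*$) and Lemmas \ref{blow} and \ref{same}.

Let $\theta_i\in G$ be such that $(\theta_i\alpha(-1),\theta_io)\to(a,c)\in I$. The ratios converge to $\lambda=d(a,c)$. Choose $\theta\in G$ sending $(\alpha(-1),o)$ to $(a,c)$. The points at which the curves $\theta_i\alpha$ first leave $I^-(\theta\alpha(1))$ can only accumulate in $\theta Q$. By (\ref{gap}), for $0<t<\nu$ and large $i$ we have $\theta_i\alpha(t)\in I(a,\theta\alpha(1))$. So $\theta_i\alpha(\nu/2)$ converges along a subsequence, and we can repeat the argument with the interval $[-1,\nu/2]$ in place of $[-1,0]$. Doing the same in the past and taking a diagonal subsequence, we find that for each $T$ the sets $\theta_i(L_T)$ remain in a compact set.

The same holds for the inverses. Indeed, let $\theta'\in G$ send $(\alpha(-1),o)$ to a pair inside $I(a,c)$. For large $i$ the maps $\theta_i^{-1}\theta'$ send $(\alpha(-1),o)$ into the relatively compact set $I(\alpha(-1),o)$, and their ratios have a positive limit. So the previous argument applies to a subsequence.

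We may now assume that $\theta_i^{-1}w\to w^*$ for all $w$ in a countable dense set. If $z_i\to z$, every accumulation point $z'$ of $\theta_iz_i$ satisfies $d(z',w)=\lambda d(z,w^*)$ and $d(w,z')=\lambda d(w^*,z)$, and these equations determine $z'$. Thus $\theta_i$ converges locally uniformly. Along a further subsequence so does $\theta_i^{-1}$, and the two limits are mutually inverse similarities. This proves properness and the continuity of inversion. The remaining claims follow, since $Z$ is locally compact and second countable.
\end{proof}

We call \emph{standard lines} the images of $\alpha$ under isometries of $Z$. Every chronologically related pair lies on one. We also fix $\delta\in G$ with $\delta\alpha(t)=\alpha(2t)$, so that $\delta L_t=L_{2t}$.

\section{Symmetry implies a Carnot structure}\label{group}

\subsection{Finite dimension}

We use the theorem of Gleason and Yamabe \cite[Sec.~4.6]{MZ}: if $G$ is locally compact and $G/G^0$ is compact, where $G^0$ is the identity component, then $G$ has a compact normal subgroup with Lie quotient.

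\begin{proposition}\label{lie}
$G$ is a Lie group, $Z$ is a real analytic homogeneous space of $G$, and $d$ is analytic on $I$.
\end{proposition}

\begin{proof}
The set $I$ is connected, since any pair can be moved along standard lines to $(\alpha(-T),\alpha(T))$ with $T$ large. The totally disconnected group $G/G^0$ has a compact open subgroup. Its preimage $G'\subset G$ has open orbits on $I$, so it is transitive there. As the stabilizer of a pair is compact, $G'$ has finite index, and $G/G^0$ is compact.

Let $M\subset G$ be a compact normal subgroup. The orbit $Mo$ is compact and $\delta$-invariant. It lies in some $L_T$, hence in every $L_{2^{-m}T}$, and so $Mo=\{o\}$. By normality and transitivity $M$ is trivial. Therefore $G$ is a Lie group and $Z=G/H$, with $H$ the stabilizer of $o$. The map $G\to I$ of Proposition \ref{sim} is an analytic submersion. It pulls $d$ back to the ratio, which is a continuous homomorphism and hence analytic.
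\end{proof}

Let $\mathfrak g$, $\mathfrak h$ be the Lie algebras of $G$, $H$. Write $|z|$ for the Euclidean norm in a chart centered at $o$. The next proof is a standard type of argument in the theory of Lie semigroups \cite{HHL}.

\begin{lemma}\label{linear}
We have $\sup_{z\in L_t}|z|=O(t)$ as $t\to0$. All eigenvalues of the differential of $\delta$ at $o$ have modulus at least $2$.
\end{lemma}

\begin{proof}
The isometries which translate $\alpha$ form a closed subgroup of $G$ which maps onto $\R$. So there is a one-parameter subgroup $\tau_s$ with $\tau_s\alpha(t)=\alpha(t+s)$. The set $G^+=\{g:go\ge o\}$ is a closed semigroup.

Suppose that $z_i\in L_{t_i}$, $t_i\to0$, and $|z_i|/t_i\to\infty$. Write $z_i=\exp(\xi_i)o$, with $\xi_i\to0$ in a complement of $\mathfrak h$. We may assume that $\xi_i/|\xi_i|\to\xi\notin\mathfrak h$. Both $\tau_{t_i}\exp\xi_i$ and $\exp(-\xi_i)\tau_{t_i}$ belong to $G^+$. Their powers of order $\lfloor s/|\xi_i|\rfloor$ converge to $\exp(s\xi)$ and $\exp(-s\xi)$. By antisymmetry $\exp(s\xi)o=o$ for all $s>0$, a contradiction.

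It follows that $|\delta^{-m}z|=O(2^{-m})$, locally uniformly in $z$. Let $\mu\in(\frac12,1)$ not be the modulus of an eigenvalue of $D\delta^{-1}(o)$. By the strong stable manifold theorem \cite{HPS}, the points near $o$ whose orbits under $\delta^{-1}$ stay near $o$ and decay like $O(\mu^m)$ form a submanifold, tangent to the spectral subspace of the eigenvalues of modulus less than $\mu$. Here this submanifold is open, so all the eigenvalues have modulus less than $\mu$. Now let $\mu\to\frac12$.
\end{proof}

\subsection{The rest frame of an observer}

A function $u$ is \emph{steep} if $u(w)-u(z)\ge d(z,w)$ whenever $z\ll w$. A steep function with $u(\alpha(t))=t$ satisfies
\begin{equation}\label{sandwich}
b^-(z):=\lim_{T\to\infty}\big[d(\alpha(-T),z)-T\big]\ \le\ u(z)\ \le\ \lim_{T\to\infty}\big[T-d(z,\alpha(T))\big]=:b^+(z).
\end{equation}
Both limits are eventually monotone. The Busemann functions $b^-$ and $b^+$ are steep, equal $t$ at $\alpha(t)$, and are lower and upper semi-continuous respectively.

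\begin{lemma}\label{busemann}
We have $b^-=b^+=:b$. Moreover, for $s\in\R$ and $T>0$,
\begin{equation}\label{proper}
z\ge\alpha(s),\quad b(z)<s+\nu T\quad\Longrightarrow\quad z\ll\alpha(s+T).
\end{equation}
\end{lemma}

\begin{proof}
The functions $u^-=d(\alpha(-1),\cdot)-1$ and $u^+=1-d(\cdot,\alpha(1))$ are smooth near $o$, and $u^-\le u^+$ with equality at $o$. So $u^+-u^-=O(|z|^2)$. Since
\begin{equation}\label{blowb}
b^\pm(z)=\lim_{m\to\infty}2^mu^\pm(\delta^{-m}z),
\end{equation}
Lemma \ref{linear} gives $b^+=b^-$.

If $\theta\alpha(t)=\alpha(\lambda t+s)$ then $b\circ\theta=\lambda b+s$, so it suffices to prove (\ref{proper}) for $s=0$, $T=1$. Let $z\ge o$, $z\not\ll\alpha(1)$. Take $z_i\gg z$ converging to $z$. A standard line from $o$ to $z_i$ meets $Q$, and in the limit we get $q\in Q$ with $q\le z$. Hence $b(z)\ge d(\alpha(-1),q)-1\ge\nu$.
\end{proof}

Thus $b$ is continuous. Let $\Sigma\subset G$ be the closed subgroup of the isometries which preserve $b$ up to an additive constant. It plays the role of the group of translations and rotations of an inertial frame. It is normalized by $\delta$, and it acts properly on $Z$. Indeed, if $\theta\in\Sigma$ and $\theta o$ ranges in a compact set, then so does $\theta\alpha(1)$ by (\ref{proper}), and Proposition \ref{sim} applies to $\theta\tau_1$.

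Let $\mathfrak n\subset\mathfrak g$ be the spectral subspace of $\Ad\delta$ for the eigenvalues of modulus larger than one. Moduli multiply under the bracket. Hence $\mathfrak n$ is a nilpotent subalgebra, and $\operatorname{ad}\xi$ is nilpotent on $\mathfrak g$ for $\xi\in\mathfrak n$. Let $N=\exp\mathfrak n$.

\begin{lemma}\label{simply}
$N$ is contained in $\Sigma$, and $\xi\mapsto\exp(\xi)o$ is a diffeomorphism $\mathfrak n\to Z$.
\end{lemma}

\begin{proof}
Let $g\in N$. Then $g_m=\delta^{-m}g\delta^m$ tends to the identity, so $g$ has ratio one and $u^-\circ g_m\to u^-$ in $C^1$ near $o$. With $z_m=\delta^{-m}z$, Lemma \ref{linear} gives
\[
2^m\big[u^-(g_mz_m)-u^-(g_mo)-u^-(z_m)\big]\to0 .
\]
By (\ref{blowb}) this means $b(gz)=b(go)+b(z)$. Thus $N\subset\Sigma$.

By Lemma \ref{linear}, $\mathfrak n+\mathfrak h=\mathfrak g$. If $\xi\in\mathfrak n\cap\mathfrak h$, then $\xi$ is tangent to the compact group $\Sigma\cap H$. So $\operatorname{ad}\xi$ is both semisimple and nilpotent, and vanishes. Then $\exp(t\xi)$ fixes $o$ and commutes with the transitive group $G^0$, whence $\xi=0$. The map of the statement is therefore a local diffeomorphism at $0$. It conjugates $\Ad\delta^{-1}$ to $\delta^{-1}$, and these contract $\mathfrak n$ to $0$ and $Z$ to $o$. So it is a diffeomorphism.
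\end{proof}

We identify $Z$ with $N$. Then $d$ is left invariant, $b$ is a homomorphism, and $\delta$ is an automorphism, whose differential we denote by $\delta_*$. We also write $b$ for the linear form $b\circ\exp$. Velocities are always left-translated to $\mathfrak n$.

\subsection{The fundamental function}

\begin{proposition}\label{carnot}
$Z$ has the structure described in Theorem \ref{main}(ii).
\end{proposition}

\begin{proof}
Let $C=\{v\in\mathfrak n:\exp(tv)\ge o\text{ for all }t\ge0\}$. By the Lie product formula it is a closed convex cone. It contains the initial velocity of every smooth curve with $\sigma(0)=o\le\sigma(t)$, $t\ge 0$, because $\sigma(t/m)^m\to\exp(t\dot\sigma(0))$. By (\ref{proper}), $b>0$ on $C\setminus\{0\}$. Hence $C$ contains no line and $C\cap\{b=1\}$ is compact. This section is invariant under $\frac12\delta_*$, which therefore generates a relatively compact group of linear maps of $V_1:=\operatorname{span}C$.

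Standard lines are smooth, being images of $t\mapsto\tau_to$, and their velocities lie in $C$. Those through $o$ cover the open set $I^+(o)$. So $V_1$ generates $\mathfrak n$. On $V_{i+1}=[V_1,V_i]$ the eigenvalues of $\delta_*$ have modulus $2^{i+1}$. Thus the sum of the $V_i$ is direct, and $N$ is a Carnot group.

For $v\in C$ put $F(v)=\inf_{t>0}d(o,\exp tv)/t$. This function is positively homogeneous and upper semi-continuous. It is superadditive by the product formula and the reverse triangle inequality.

We claim that $F(\dot\sigma)=1$ along any standard line $\sigma$. It is enough to consider $t=0$ and $\sigma(0)=o$. The curves $\delta^m\sigma(2^{-m}t)$ are lines, with velocities $(\frac12\delta_*)^m\dot\sigma(2^{-m}t)$. Along a sequence $m\to\infty$ for which $(\frac12\delta_*)^m$ tends to the identity on $V_1$, they converge to $\exp(t\dot\sigma(0))$. This curve is thus a line, which proves the claim.

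Let $\pi\colon N\to V_1$ be the homomorphism which takes $\exp\xi$ to the $V_1$-component of $\xi$. If $z\gg o$ and $\sigma$ is a standard line from $o$ to $z$, then $\pi z=\int_0^{d(o,z)}\dot\sigma\,\dd t\in C$, and Jensen's inequality gives $d(o,z)\le F(\pi z)$. Consequently $d(o,\exp v)$ equals $F(v)$ for $v\in C$, and vanishes for $v\in V_1\setminus C$. So $F$ is continuous and vanishes on $\partial C$. By concavity it is positive on the interior of $C$, where it is analytic by Proposition \ref{lie}.

The inequality $\le$ in (\ref{finsler}) is realized by standard lines. The inequality $\ge$ holds for curves with piecewise constant velocity, by the reverse triangle inequality, and follows for the others by approximation.

Finally, $\{F=1\}$ contains no segment. Otherwise, by analyticity, $F$ would equal one along its prolongation up to $\partial C$. Now let $F(v)=1$ and let $\sigma$ be a standard line from $o$ to $\exp v$. Since $v=\int_0^1\dot\sigma\,\dd t$ and $\{F\ge1\}$ is strictly convex, $\dot\sigma=v$ on $[0,1]$. Thus $\{F=1\}$ is exactly the set of velocities at $o$ of standard lines, that is, the orbit of $\dot\alpha(0)$ under the differentials of the isometries fixing $o$. These differentials preserve $C$ and $F$.
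\end{proof}

\section{Construction of a chart}\label{chart}

Since $\Sigma$ acts properly and transitively, $Z$ carries a complete $\Sigma$-invariant Riemannian metric. Let $\rho$ be its distance and $B_R$ the open ball of radius $R$ about $o$. The metric is left invariant. Hence we can fix a power $\Delta=\delta^m$ which multiplies the length of every tangent vector by a factor between $100$ and some constant $\Lambda$.

\subsection{Approximate charts}

Let $\gamma$ be an observer defined on $[-r/\epsilon,r/\epsilon]$. An \emph{$\epsilon$-chart} for $\gamma$ at scale $r$ is a map $\psi\colon L_{r/\epsilon}(\gamma)\to Z$, not necessarily continuous, such that
\[
|d(\psi z,\psi w)-d(z,w)/r|\le\epsilon,\qquad \psi(\gamma(tr))=\alpha(t),
\]
and every point of $L_{1/\epsilon}$ is within $\rho$-distance $\epsilon$ of its image.

\begin{lemma}\label{charts}
For every $\epsilon>0$ there is a neighborhood of $x$ in which every observer $\gamma\colon[-r/\epsilon,r/\epsilon]\to X$ admits an $\epsilon$-chart at scale $r$.
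\end{lemma}

\begin{proof}
Otherwise a sequence of counterexamples prolongs to a blow-up $\gamma$. Identify $Z(\gamma)$ with $Z$. The set of points represented by sequences in $L_{r_k/\epsilon}(\gamma_k)$ is compact and contains $L_{1/\epsilon}$. Choose in it finite nets, with representatives, whose mesh tends to zero slowly with $k$. Sending each event to the net point with the nearest representative, we obtain maps $\psi_k$ such that $\lim\psi_k(z_k)$ is the class of $z$, for every sequence $z$ in these laboratories. This remains true if we redefine $\psi_k(\gamma_k(tr_k))=\alpha(t)$. It follows that $\psi_k$ is an $\epsilon$-chart for almost all $k$, a contradiction.
\end{proof}

Together with Propositions \ref{sim} and \ref{carnot}, this proves Theorem \ref{main}(ii). Conversely, let $\psi_k$ be $\epsilon_k$-charts for the terms of a blow-up $\gamma$, with $\epsilon_k\to0$. Comparing distances with $\gamma(\pm T)$, we see that $\Psi(z)=\lim\psi_k(z_k)$ exists if and only if $z\in\hat Z(\gamma)$. The map $\Psi$ induces an isometry $Z(\gamma)\to Z$ taking $\gamma$ to $\alpha$.

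We now select a family of observers. Let $\epsilon$ be small, and let $s>0$ be small depending on $\epsilon$. Put
\[
p=\gamma_x(-3s),\qquad u=d(p,\cdot),\qquad U=L_s(\gamma_x),\qquad r_j=2^{-mj}\epsilon s .
\]
The function $u$ is steep on $I^+(p)$. For $y\in U\setminus\{x\}$, property (P) applied to the pair $p\ll y$ gives an observer $\gamma_y\colon[-s,s]\to L_{4s/\kappa}(\gamma_x)$ in $I^+(p)$ with
\[
\gamma_y(0)=y,\qquad u(\gamma_y(t))=u(y)+t .
\]
These identities hold for $y=x$ too. Choose an $\epsilon$-chart $\psi^j_y$ for $\gamma_y$ at scale $r_j$, and write
\[
|z|^j_y:=\rho(o,\psi^j_yz),
\]
with $|z|_y^j=\infty$ outside the domain of the chart. The next lemma says that the charts at a given scale differ by elements of $\Sigma$, so that no boost appears.

\begin{lemma}\label{compat}
Let $\zeta>0$. If $\epsilon$ and $s$ are small enough, the charts can be chosen so that the following holds for all $y,y'\in U$ and $j\ge0$.
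\begin{itemize}
\item[(a)] If $|y'|^j_y\le100$, there is $g^j_{yy'}\in\Sigma$ such that every $z$ with $\min(|z|^j_y,|z|^j_{y'})\le100$ lies in both domains and satisfies $\rho(\psi^j_yz,\,g^j_{yy'}\psi^j_{y'}z)\le\zeta$.
\item[(b)] Every $z$ with $\min(|z|^j_y,|z|^{j+1}_y)\le100$ lies in both domains and satisfies $\rho(\psi^{j+1}_yz,\,\Delta\psi^j_yz)\le\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that (a) holds for every choice of the charts. Otherwise take counterexamples with $\epsilon_k,s_k\to0$. The observers through $y_k$ and $y_k'$ define blow-ups $\gamma$, $\gamma'$ with the same scales $r_k$. The charts define maps $\Psi$, $\Psi'$, and $\gamma'(0)\in L_S(\gamma)$ for some $S$. On $\hat Z(\gamma)$ the function
\[
\bar u(z)=\lim\,\big(u_k(z_k)-u_k(y_k)\big)/r_k
\]
is steep and equals $t$ at $\gamma(t)$. By (\ref{sandwich}) and Lemma \ref{busemann}, $\bar u=b\circ\Psi$.

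Choose $T>2S$ with $\nu T>2S+1$. If $\gamma'(1)\notin\hat Z(\gamma)$, then $\gamma'_k$ leaves $I^-(\gamma_k((T-S)r_k))$ at a time in $[0,r_k]$, for almost all $k$. The exit points give $z\in\hat Z(\gamma)$ with $z\gg\gamma(-S)$, $z\not\ll\gamma(T-S)$ and $\bar u(z)\le S+1$. This contradicts (\ref{proper}). So $\gamma'(1)\in\hat Z(\gamma)$, and $\hat Z(\gamma')=\hat Z(\gamma)$ by Lemma \ref{same}.

Thus $\Psi=g\Psi'$ for an isometry $g$ of $Z$. The argument which gave $\bar u=b\circ\Psi$ also gives $\bar u=b\circ\Psi'+\bar u(\gamma'(0))$. Hence $g\in\Sigma$. If (a) failed with this $g$ at events $z_k$, then $z=(z_k)$ would belong to $\hat Z(\gamma)=\hat Z(\gamma')$ and satisfy $\Psi z\ne g\Psi'z$, which is absurd.

For (b), argue in the same way with the blow-ups $(\gamma_k,r_k)$ and $(\gamma_k,2^{-m}r_k)$. Their limit charts differ by a similarity which agrees with $\Delta$ on $\alpha$. So, for any two given charts, (b) holds after $\psi^{j+1}_y$ is composed with an isometry fixing $\alpha$ pointwise. Such an isometry belongs to $\Sigma$ and takes $\epsilon$-charts to $\epsilon$-charts. We make these replacements by induction on $j$.
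\end{proof}

\subsection{Gluing}

We fix $\eta>0$ small, then $\zeta$ small depending on $\eta$, then $\epsilon\le\zeta$ and $s$. We write $o_\eta$ and $o_\zeta$ for quantities which tend to zero with $\eta$ and with $\zeta$, uniformly in $j$ and in the events involved. Each $o_\zeta$ can be taken smaller than $\eta$.

Elements of $\Sigma$ which are close on an almost dense subset of $B_1$ are $C^2$-close on bounded sets. This follows from properness, because a Riemannian isometry is determined by its restriction to a ball. So Lemma \ref{compat} gives
\begin{equation}\label{cocycle}
g^j_{yy'}\,g^j_{y'y''}\approx g^j_{yy''},\qquad g^{j+1}_{yy'}\approx\Delta g^j_{yy'}\Delta^{-1},
\end{equation}
with error $o_\zeta$ in $C^2(B_{100})$, for events within $20$ of each other at the level of the left-hand side.

Put
\[
W=\{y:|y|^0_x\le\tfrac13\},\qquad U_j=\{y:|y|^j_{y_*}\le1\text{ for some }y_*\in W\}.
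\]
By Lemma \ref{compat}, $W\subset U_{j+1}\subset U_j\subset U$. Moreover, if $y\in U_{j+1}$ and $|a|^{j+1}_y\le20$, then $a\in U_j$.

We now replace the approximate transitions by exact ones. The tool is the Riemannian center of mass \cite{Kar}. For sufficiently close points, with non-negative weights of positive sum, it depends smoothly on the points and the weights and commutes with isometries.

\begin{lemma}\label{glue}
There are $C^1$ embeddings $\Phi^j_y\colon B_3\to Z$, for $j\ge0$ and $y\in U_j$, with $\Phi^0_y$ isometric for $\rho$, such that:
\begin{itemize}
\item[(a)] if $y,y'\in U_j$ and $|y'|^j_y\le1$, then $\Phi^j_{y'}(B_1)\subset\Phi^j_y(B_3)$, and $(\Phi^j_y)^{-1}\Phi^j_{y'}$ is $\eta$-close to $g^j_{yy'}$ in $C^1(B_1)$;
\item[(b)] $\Phi^{j+1}_y=\Phi^j_y\,\Delta^{-1}\mu^{-1}$ for a map $\mu=\mu_y^j$ which is $o_\eta$-close to the identity in $C^1(B_5)$.
\end{itemize}
\end{lemma}

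\begin{proof}
Put $\Phi^0_y=g^0_{xy}$. Then (a) follows from (\ref{cocycle}). Suppose that level $j$ has been constructed. In the rest of the proof $|\cdot|_y$, $\psi_y$ and $g_{yy'}$ refer to level $j+1$.

Let $\tilde\Phi_y=\Phi^j_y\Delta^{-1}$. If $a,y\in U_j$ and $|y|_a\le20$, then $|y|^j_a\le1$. Hence
\[
S_{ay}:=\tilde\Phi_a^{-1}\tilde\Phi_y
\]
is defined on $\Delta B_1\supset B_{100}$, and by (\ref{cocycle}) it is $o_\eta$-close to $g_{ay}$ in $C^1(B_{100})$. We have to bring this error back below $\eta$.

Choose a maximal set $A\subset U_j$ with $|a'|_a>\frac1{10}$ for all distinct $a,a'\in A$. Fix a smooth $\chi\ge0$ with support in $B_1$ and $\chi=1$ on $B_{1/2}$. For $y\in U_{j+1}$ and $z\in B_5$, let $\mu_y(z)$ be the center of mass of
\[
\text{the points }\ g_{ay}^{-1}S_{ay}z\ \text{ with weights }\ \chi(S_{ay}z),\qquad a\in A,\quad |a|_y\le10 .
\]
The number of such $a$ is uniformly bounded, as their images under $\psi_y$ are $\frac1{20}$-separated. By the density of the image of $\psi_y$ and the maximality of $A$, at least one weight equals $1$. The weights are bounded in $C^1$, and each map $g_{ay}^{-1}S_{ay}$ is $o_\eta$-close to the identity in $C^1$. Hence $\mu_y$ is $o_\eta$-close to the identity in $C^1(B_5)$. In particular it embeds $B_4$ onto a set containing $B_3$. We define $\Phi^{j+1}_y=\tilde\Phi_y\mu_y^{-1}$, so that (b) holds.

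Let $y,y'\in U_{j+1}$ with $|y'|_y\le1$, and let $z\in B_2$. The identity $S_{ay}S_{yy'}z=S_{ay'}z$ is exact. So the two centers of mass
\[
\mu_y(S_{yy'}z)\qquad\text{and}\qquad g_{yy'}\,\mu_{y'}(z)
\]
have the same non-zero weights $\chi(S_{ay'}z)$. Their points are, respectively,
\[
g_{ay}^{-1}S_{ay'}z\qquad\text{and}\qquad g_{yy'}\,g_{ay'}^{-1}S_{ay'}z .
\]
By (\ref{cocycle}) these differ by $o_\zeta$ in $C^1(B_2)$, and so do the centers of mass. Therefore $(\Phi^{j+1}_y)^{-1}\Phi^{j+1}_{y'}=\mu_yS_{yy'}\mu_{y'}^{-1}$ is defined on $B_1$ and is $o_\zeta$-close to $g_{yy'}$ in $C^1(B_1)$. Since $o_\zeta\le\eta$, this is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Each map $\Delta^{-1}\mu^{-1}$ sends $B_3$ into $B_{1/25}$, shortens tangent vectors by a factor at least $50$, and moves $o$ by $o_\eta$. So for $y\in W$ the sets $\Phi^j_y(B_3)$ have diameter at most $6\cdot50^{-j}$, and each contains the closure of the next. Their intersection is a single point $f(y)$, and $(\Phi^j_y)^{-1}f(y)$ is $o_\eta$-close to $o$. By Lemmas \ref{compat}(a) and \ref{glue}(a),
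\begin{equation}\label{near}
\rho\big((\Phi^j_y)^{-1}f(y'),\,\psi^j_yy'\big)=o_\eta\qquad\text{for }y,y'\in W,\ |y'|^j_y\le1 .
\end{equation}

\emph{The map $f$ is continuous.} Fix $t>0$ with $L_{2t}\subset B_{1/3}$. We may assume $\epsilon<t<1$. Then $\psi^j_y$ maps $L_{tr_j}(\gamma_y)$ into $L_{2t}$. So $\{z:|z|^j_y\le\frac13\}$ is a neighborhood of $y$, and $f$ sends its intersection with $W$ into $\Phi^j_y(B_3)$. In particular, $W$ is a neighborhood of $x$.

\emph{It is injective.} Let $y\ne y'$ in $W$. Then $|y'|^0_y\le1$, while the domains of the $\psi^j_y$ shrink to $y$. So there is $j$ with $|y'|^j_y\le1<|y'|^{j+1}_y$. By Lemma \ref{compat}(b), $|y'|^j_y\ge1/(2\Lambda)$, and (\ref{near}) gives $f(y')\ne f(y)$.

\emph{It is open at $x$.} Let $K\subset W$ be a compact neighborhood of $x$, and take $J$ such that the domain of $\psi^J_x$ lies in $K$. Given $w\in\Phi^J_x(B_{1/2})$, we construct events $y_j\in K$, $j\ge J$, with $y_J=x$ and $w\in\Phi^j_{y_j}(B_{1/2})$.

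Given $y_j$, choose $y_{j+1}$ so that $\psi^j_{y_j}y_{j+1}$ is within $\epsilon$ of $(\Phi^j_{y_j})^{-1}w$. Then $|y_{j+1}|^i_{y_i}\le1$ for $J\le i\le j$, by descending induction on $i$: by Lemma \ref{compat}, the bound for $i+1$ gives
\[
|y_{j+1}|^i_{y_i}\le|y_{i+1}|^i_{y_i}+\tfrac1{50}+o_\zeta\le1 .
\]
For $i=J$ this shows that $y_{j+1}\in K$. By Lemma \ref{glue}(a) and the inverse function theorem, $w$ is the image under $\Phi^j_{y_{j+1}}$ of a point $o_\eta$-close to $o$. By Lemma \ref{glue}(b), $w\in\Phi^{j+1}_{y_{j+1}}(B_{1/2})$, as required. Now $f(y_j)\to w$, so $w$ belongs to the compact set $f(K)$.

Thus $f$ is a homeomorphism of $K$ onto a neighborhood of $f(x)$ in $Z$, and $Z$ is diffeomorphic to $\R^n$.
\end{proof}

\section{Isotropy}\label{iso}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Minkowski space is clearly isotropic. Conversely, let $Z$ be isotropic. If $\dim V_1=1$ then $Z=\R$ and there is nothing to prove, so let $\dim V_1\ge2$.

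Let $\theta\in G$ fix $o$ and preserve $\alpha$. The conjugates $\delta^{-m}\theta\delta^m$, $m\in\mathbb Z$, all agree on $\alpha$, so they lie in a compact set by Proposition \ref{sim}. The space $V_1$ consists of the $\xi\in\mathfrak g$ for which $2^{-m}\Ad(\delta^m)\xi$ is bounded for $m\in\mathbb Z$. Hence $\Ad\theta$ preserves $V_1$. Since $\theta(\exp v)=\exp(\Ad\theta\,v)$, it also preserves $C$.

Now $\exp(\partial C)\subset\partial I^+(o)$, so isotropy gives $\partial I^+(o)=\exp(\partial C)$. If $V_1\ne\mathfrak n$, then $\partial C$ is a proper closed subset of a hyperplane of $\mathfrak n$, and its complement is connected. This is impossible, because $\partial I^+(o)$ separates $\alpha(1)$ from $\alpha(-1)$. So $Z=V_1$ is a vector space, and $d(a,c)=F(c-a)$ when $c-a\in C$.

The isometries fixing $\alpha$ pointwise form a compact linear group. It preserves $b$ and $e=\dot\alpha(0)$, and is transitive on $\partial C\cap\{b=1\}$. For an invariant Euclidean norm on $\ker b$, this set is then a sphere centered at $e$. Thus $C$ is the future cone of a Minkowski norm $\|\cdot\|$ with $\|e\|=1$.

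Regard $\varphi=F/\|\cdot\|$ as a function on the hyperbolic space of timelike directions. It is constant on the spheres centered at $e$. The linear maps preserving $C$ and $F$ are multiples of Lorentz transformations. So they act on hyperbolic space by isometries and multiply $\varphi$ by constants. As they are transitive, $\varphi$ is constant on every sphere. Any two points lie on a sphere centered at their midpoint, hence $F=\|\cdot\|$.
\end{proof}

With Proposition \ref{smooth}, this completes the proof of Theorem \ref{main}. In the absence of isotropy, $C$ is a homogeneous convex cone in the sense of Vinberg \cite{Vin}. Commutative examples are the positive semi-definite Hermitian $m\times m$ matrices with $F=\det^{1/m}$, and Bogoslovsky's spaces \cite{Bog}, where $F(v)=\ell(v)^\beta\|v\|^{1-\beta}$, with $0<\beta<1$ and $\ell$ a null covector which is non-negative on $C$. In these spaces all laboratories are similar, and (P) holds because the diamonds are convex and centrally symmetric. The next example applies the idea of the Eisenhart lift \cite{Eis} to the action $\int\ddot q^2$.

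\begin{example}
On $\R^4$, with coordinates $(u,v,q,w)$, let $z$, $z'$ have $T=u'-u>0$. The minimum of $\int_u^{u'}\ddot q^2$, over the functions with boundary values $q,q'$ and boundary derivatives $w,w'$, is attained by a cubic and equals
\[
\mathcal A(z,z')=\frac{(w'-w)^2}{T}+\frac{12}{T^3}\Big(q'-q-\frac{w+w'}2\,T\Big)^2 .
\]
Put $d(z,z')=\sqrt{T\,(v'-v-\mathcal A)}$ if $T>0$ and $v'-v>\mathcal A$, and $d=0$ otherwise. This function is continuous. The reverse triangle inequality follows from the subadditivity of $\mathcal A$ and the Cauchy-Schwarz inequality. Diamonds are bounded, and the laboratories of the line $\alpha(t)=(t,t,0,0)$ shrink to the origin.

The following maps are similarities: the translations in $u$ and $v$; the scalings
\[
(u,v,q,w)\mapsto(\lambda u,\ \mu^2\lambda^{-3}v,\ \mu q,\ \mu\lambda^{-1}w),\qquad\lambda,\mu>0;
\]
and, as an integration by parts shows, the maps
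\[
(u,v,q,w)\mapsto\Big(u,\ v+2\ddot cw-2\dddot cq+\int_0^u\ddot c^2,\ q+c,\ w+\dot c\Big),
\]
where $c(u)$ is any polynomial of degree at most three. Subtracting the optimal cubic, translating and scaling, we can bring any chronologically related pair to $(\alpha(0),\alpha(1))$. So diamonds separate points, and we have a Lorentzian metric space. The only observer joining this pair is $\alpha$. Hence (E) holds with $\epsilon=0$.

Along an observer, $q$ is a cubic in $u$, and both the proper time and $v-\int\ddot q^2$ are affine in $u$. A symmetric doubling of the duration doubles the increment of $u$ and multiplies that of $v$ by at most $8$. For a pair in $L_\kappa(\alpha)$ the new ends therefore have $u,v=O(\kappa)$. Being chronologically related to $\alpha(-\kappa)$ or $\alpha(\kappa)$, they tend to the origin with $\kappa$. This proves (P).

The space is its own tangent space. The scaling with $\lambda=2$, $\mu=4$ can be taken as $\delta$, and it has eigenvalues $2,2,4,2$. So $\dim V_1=3$, and the Carnot group is the product of $\R$ and the Heisenberg group.
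\end{example}

\begin{example}
Let $X$ be the set of causally related pairs $(p,q)$ of Minkowski space, and let the distance from $(p,q)$ to $(p',q')$ be the Minkowski distance from $q$ to $p'$. This is a Lorentzian metric space. Its observers are the timelike segments of the diagonal, so all its laboratories are similar. At a point of the diagonal, (E) and the first sentence of (P) hold. Yet $X$ is not locally Euclidean there, since it is a manifold with boundary and the diagonal lies in the boundary.
\end{example}

\section{Conclusions}

The theorem of Bykov and Minguzzi shows that the topology derived from $d$ is the manifold topology whenever a distinguishing spacetime is present. Theorem \ref{main} gives a reason for the manifold to be present. If free fall can be prolonged, and small laboratories cannot be told apart by measurements of proper time, then the space of events is locally Euclidean. Its tangent spaces obey an exact principle of relativity, and isotropy of light singles out Minkowski space among them.

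We have not determined whether (P) can be weakened to the mere local prolongability of observers, nor classified the Carnot groups which occur. It is also natural to ask which rate of convergence in (E) guarantees that $d$ comes from a metric tensor on the manifold obtained here.

\begin{thebibliography}{99}\small

\bibitem{Ber} V.~N. Berestovskii, Homogeneous manifolds with intrinsic metric I, II. Siberian Math. J. 29 (1988) and 30 (1989).

\bibitem{Bog} G.~Yu. Bogoslovsky, A special-relativistic theory of the locally anisotropic space-time. Nuovo Cimento B 40 (1977).

\bibitem{Braun} M. Braun, $p$-Harmonic gauge and the regularity of spacetime isometries. arXiv:2611.29643.

\bibitem{BH} M.~R. Bridson, A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}. Springer (1999).

\bibitem{Bus} H. Busemann, Timelike spaces. Dissertationes Math. 53 (1967).

\bibitem{BM} A. Bykov, E. Minguzzi, Global hyperbolicity and manifold topology from the Lorentzian distance. arXiv:2503.04382.

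\bibitem{BMS} A. Bykov, E. Minguzzi, S. Suhr, Lorentzian metric spaces and GH-convergence: the unbounded case. arXiv:2412.04311.

\bibitem{CGS} M. Che, S. Gieger, C. S\"amann, Doubling for chronological diamonds in Lorentzian geometry. arXiv:2607.21423.

\bibitem{CC} J. Cheeger, T.~H. Colding, On the structure of spaces with Ricci curvature bounded below. I. J. Differential Geom. 46 (1997), 406--480.

\bibitem{EPS} J. Ehlers, F.~A.~E. Pirani, A. Schild, The geometry of free fall and light propagation. In: \emph{General Relativity, Papers in Honour of J.~L. Synge}. Clarendon Press (1972), 63--84.

\bibitem{Eis} L.~P. Eisenhart, Dynamical trajectories and geodesics. Ann. of Math. 30 (1929), 591--606.

\bibitem{HKM} S.~W. Hawking, A.~R. King, P.~J. McCarthy, A new topology for curved space-time which incorporates the causal, differential, and conformal structures. J. Math. Phys. 17 (1976), 174--181.

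\bibitem{HHL} J. Hilgert, K.~H. Hofmann, J.~D. Lawson, \emph{Lie Groups, Convex Cones, and Semigroups}. Oxford University Press (1989).

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, M. Shub, \emph{Invariant Manifolds}. Lecture Notes in Math. 583, Springer (1977).

\bibitem{Kar} H. Karcher, Riemannian center of mass and mollifier smoothing. Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem{LD1} E. Le Donne, Metric spaces with unique tangents. Ann. Acad. Sci. Fenn. Math. 36 (2011), 683--694.

\bibitem{LD2} E. Le Donne, A metric characterization of Carnot groups. Proc. Amer. Math. Soc. 143 (2015), 845--849.

\bibitem{Madsen} N. Madsen, On the uniqueness of embeddings of causal sets. arXiv:2607.05840.

\bibitem{Mal} D.~B. Malament, The class of continuous timelike curves determines the topology of spacetime. J. Math. Phys. 18 (1977), 1399--1404.

\bibitem{MP} K. Martin, P. Panangaden, A domain of spacetime intervals in general relativity. Comm. Math. Phys. 267 (2006), 563--586.

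\bibitem{MS} E. Minguzzi, S. Suhr, Lorentzian metric spaces and their Gromov-Hausdorff convergence. Lett. Math. Phys. 114 (2024). arXiv:2209.14384.

\bibitem{MoSa} A. Mondino, C. S\"amann, Lorentzian Gromov-Hausdorff convergence and pre-compactness. arXiv:2504.10380.

\bibitem{MZ} D. Montgomery, L. Zippin, \emph{Topological Transformation Groups}. Interscience (1955).

\bibitem{Pen} R. Penrose, Any space-time has a plane wave as a limit. In: \emph{Differential Geometry and Relativity}. Reidel (1976), 271--275.

\bibitem{Vin} E.~B. Vinberg, The theory of convex homogeneous cones. Trans. Moscow Math. Soc. 12 (1963), 340--403.

\end{thebibliography}

\end{document}
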